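# Anti-Jamming Without Jammer State Feedback for MISO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multiple-input single-output (MISO) broadcast channel in which a random subset of the receivers is jammed in each slot. For two users, Amuru, Tandon, Buehrer and Clancy found the degrees-of-freedom (DoF) region under seven of nine combinations of channel and jammer state information at the transmitter (CSIT and JSIT). We treat the other two. With no CSIT and delayed JSIT, we determine the region for every jamming law. With delayed CSIT and no JSIT, we strictly enlarge the known inner bound whenever there is any jamming. We show that the absence of delayed JSIT costs nothing if and only if one receiver is never jammed, which gives the exact region in that case. In all other cases we prove a strictly smaller outer bound and show that the DoF region is not a polygon. We also prove matching converses for several $K$-user settings.

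## 1 Introduction

A transmitter facing a jammer can benefit from two kinds of feedback: reports of the fading coefficients, and reports of which receivers were jammed. Either is useful even when outdated. Maddah-Ali and Tse [2] showed this for fading, and Georgiadis and Tassiulas [3] showed it for erasures.

Amuru et al. [1] studied the two kinds jointly. Each of CSIT and JSIT is perfect ($\mathsf P$), delayed ($\mathsf D$) or absent ($\mathsf N$), and a configuration is named by listing CSIT first. They left $\mathsf{ND}$ and $\mathsf{DN}$ open, giving an inner bound for each and the $\mathsf{DD}$ region as an outer bound. They asked whether these bounds can be improved.

The closest other work that we know concerns single-antenna transmitters. Wang [4] found the feedback capacity of three-user and of symmetric broadcast erasure channels. Lin and Wang [5] studied Gaussian broadcast channels with intermittent links. Lin, Wang and Vahid [6] showed that erasure feedback from one receiver can be as good as feedback from both; see also [7]. In $\mathsf{DN}$ there is no erasure feedback at all, so the transmitter must exploit side information without knowing which of it was received. Blind index coding [8] has the same difficulty. We know of no earlier improvement of the $\mathsf{DN}$ bounds of [1].

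*Summary of Main Results:*

1. The $\mathsf{ND}$ inner bound of [1] is always optimal.
2. The $\mathsf{DN}$ inner bound of [1] is never optimal under jamming. A nonlinear scheme improves on it, and attains the whole $\mathsf{DD}$ region when one receiver is never jammed.
3. When both receivers are sometimes jammed, the $\mathsf{DN}$ region is strictly smaller than the $\mathsf{DD}$ region and is not a polygon. Its exact boundary remains open.
4. We find the $\mathsf{ND}$ region for three users, and for $K$ users under symmetric jamming. We also show that the $K$-user $\mathsf{DD}$ sum DoF achieved in [1] is optimal.

Section 2 gives the model and Section 3 the two-user results. The schemes are in Section 4, the $K$-user results in Section 5, and the conclusions in Section 6. All converses are proved in the Appendix.

## 2 System Model

A transmitter with $K$ antennas sends independent messages $W_1,\dots,W_K$ to $K$ single-antenna receivers. Unless stated otherwise, $K=2$. As in [1],
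$$Y_k(t)=\mathbf H_k(t)\mathbf X(t)+S_k(t)\mathbf G_k(t)\mathbf J(t)+N_k(t).$$
The input has average power at most $P$, while $N_k(t)\sim\mathcal{CN}(0,1)$ and $\mathbf J(t)\sim\mathcal{CN}(0,PI)$. The jammer state $S(t)\in\{0,1\}^K$ has an arbitrary law, known to everyone. We write $\lambda_k=\Pr(S_k=0)$, assumed positive, and $\lambda_{11}=\Pr(S_1=S_2=1)$.

**Assumptions:**

- Fading, jammer state, jamming signal and noise are mutually independent and i.i.d. in time.
- The vectors $\mathbf H_k,\mathbf G_k$ are i.i.d. with finite second moment, and
$$\Pr(|\mathbf H_kv|\le\epsilon)\le C\epsilon^2\quad\text{for all unit vectors }v\text{ and all }\epsilon>0.\tag{1}$$
This quantifies the continuity assumed in [1]. Rayleigh fading satisfies it.
- The receivers know $\Omega(t)=(\mathbf H(t),S(t))$.
- $\mathbf X(t)$ is a function of the messages and of $\mathbf H^{t-1}$ in $\mathsf{DN}$, of $S^{t-1}$ in $\mathsf{ND}$, and of both in $\mathsf{DD}$.

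The DoF region $\mathcal D$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k/\log P$ of achievable rates. Logarithms are binary.

### 2.1 Review of Known Results

Define
$$\mathcal R(\mu)=\Big\{(d_1,d_2)\ge0:\ \frac{d_1}{\lambda_1}+\frac{d_2}{\mu}\le1,\quad \frac{d_1}{\mu}+\frac{d_2}{\lambda_2}\le1\Big\}.$$
Theorems 3 and 7 of [1] state that $\mathcal D_{\mathsf{DD}}=\mathcal R(\lambda_1+\lambda_2)$ and $\mathcal D_{\mathsf{ND}}\supseteq\mathcal R(1-\lambda_{11})$.

For $0\le\lambda_2-\lambda_1\le\lambda_1\lambda_2$, the $\mathsf{DN}$ inner bound [1, Theorem 6] is
$$d_1+\frac{d_2}{1+\lambda_2}\le\lambda_1,\qquad \frac{2\lambda_2/\lambda_1-1}{1+\lambda_1}\,d_1+d_2\le\lambda_2.\tag{2}$$
For larger $\lambda_2-\lambda_1$ it is the time-sharing region $d_1/\lambda_1+d_2/\lambda_2\le1$.

### 2.2 Quantized Signals

We use a deterministic model in the style of [9]. Let $[z]$ round the real and imaginary parts of $z$ down, coordinatewise. Reduction mod $2^m$ also acts on each part. Let $\mathcal I_m=\{0,\dots,2^m-1\}+i\{0,\dots,2^m-1\}$, so that $|\mathcal I_m|=4^m$. For an input $x_t\in\mathcal I_m^2$ put
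$$A_t=[\mathbf H_1(t)x_t],\qquad B_t=[\mathbf H_2(t)x_t].$$
A *cube of side $2^j$*, for $0\le j\le m$, is the set of $16^j$ points $x\in\mathcal I_m^2$ with a given value of $[x/2^j]$. We use four elementary facts.

**(F1)** A Gaussian-integer vector of dimension at most two and second moment $s$ has entropy at most $2\log(1+s)+O(1)$.

**(F2)** An unjammed output differs from $[\mathbf H_kx]$ by a term of bounded second moment. Exchanging the two therefore changes a mutual information by $O(1)$ per slot. If only antenna 1 is used, an unjammed output determines the input up to $O(1)$ bits. This follows from (F1), since (1) gives $E\log(1+|h|^{-2})<\infty$ for each coefficient $h$.

**(F3)** Let $Q\ni x$ be any random cube, with corner $x_0$ and side $2^j$. Then $[\mathbf H_kx/2^j]$ is within $2|\mathbf H_k|+3$ of $[\mathbf H_kx_0/2^j]$, so its entropy given $(Q,\mathbf H)$ is $O(1)$. A further $2j$ bits determine $[\mathbf H_kx]$. In particular $H(A_t)\le2m+O(1)$, and $A_t\bmod 2^m$ determines $A_t$ up to $O(1)$ bits. The same holds for $B_t$.

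**(F4)** For fixed $x\ne x'$, (1) gives $\Pr([\mathbf H_kx]=[\mathbf H_kx'])=O(|x-x'|^{-2})$. Sum over $x'\in\mathcal I_m^2$. On average, $O(4^m)$ points give the same $A$ as $x$, and $O(m)$ points give the same pair $(A,B)$. By Jensen's inequality, $H(x_t\mid A_t,B_t,\mathbf H(t))=O(\log m)$ when $x_t$ is independent of $\mathbf H(t)$.

## 3 Main Results and Discussion

**Theorem 1.** For every jamming law, $\mathcal D_{\mathsf{ND}}=\mathcal R(1-\lambda_{11})$.

**Theorem 2.** For every jamming law,
$$\mathcal D_{\mathsf{DN}}\supseteq\mathcal R\big(\max(\lambda_1,\lambda_2)+\lambda_1\lambda_2\big).$$
If $\lambda_1=\lambda_2=\lambda$, the point $d_1=d_2=\frac{2\lambda(1+2\lambda)}{4+5\lambda}$ is also achievable.

**Theorem 3.** Every $(d_1,d_2)\in\mathcal D_{\mathsf{DN}}$ satisfies
$$\frac{d_1}{\lambda_1}+\frac{d_2+\kappa d_2^2}{\lambda_1+\lambda_2}\le1,\qquad \kappa=\frac{(\lambda_1\lambda_2)^3(1-\lambda_1)^2(1-\lambda_2)}{768},$$
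and the same inequality with the indices exchanged.

**Theorem 4.** Let $\lambda_1\le\lambda_2<1$ and $\psi(y)=\max\{d_1:(d_1,y)\in\mathcal D_{\mathsf{DN}}\}$. As $y\downarrow0$,
$$\psi(y)=\lambda_1-\frac{\lambda_1}{\lambda_1+\lambda_2}\,y-o(y),$$
and the term $o(y)$ is strictly positive for $y>0$. Hence $\mathcal D_{\mathsf{DN}}$ is not a polygon.

**Remark 1 [When delayed JSIT is redundant].** Theorems 2 and 3 give
$$\mathcal D_{\mathsf{DN}}=\mathcal D_{\mathsf{DD}}=\mathcal R(\lambda_1+\lambda_2)\quad\Longleftrightarrow\quad\max(\lambda_1,\lambda_2)=1.$$
If both $\lambda_k<1$, no boundary point of $\mathcal D_{\mathsf{DD}}$ with $d_1d_2>0$ is achievable without JSIT. We have not optimized $\kappa$.

**Remark 2 [Comparison with the earlier inner bound].** For $\lambda_1<\lambda_2$, Theorem 2 replaces the two cross coefficients in (2) by $\frac{\lambda_1}{\lambda_2(1+\lambda_1)}$ and $\frac1{1+\lambda_1}$. Both are strictly smaller. The region also strictly contains the time-sharing region. For $\lambda_1=\lambda_2=\lambda<1$, the symmetric point of Theorem 2 exceeds the value $\frac{\lambda(1+\lambda)}{2+\lambda}$ given by (2), because
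$$(2+4\lambda)(2+\lambda)-(1+\lambda)(4+5\lambda)=\lambda(1-\lambda)>0.$$
For example, take $(\lambda_1,\lambda_2)=(\frac12,1)$ and $d_2=\frac67$. Then (2) gives $d_1=\frac1{14}$, whereas the optimum is $\frac3{14}$.

**Remark 3 [Shape of the regions].** By [1] and Theorem 1, the other eight configurations all have polygonal regions. By Theorem 4, no finite list of linear inequalities describes the ninth when both receivers are exposed to the jammer.

| Configuration | DoF region | Theorems |
|---|---|---|
| $\mathsf{ND}$ | $\mathcal R(1-\lambda_{11})$ | 1 |
| $\mathsf{DN}$, $\max\lambda_k=1$ | $\mathcal R(\lambda_1+\lambda_2)$ | 2, 3 |
| $\mathsf{DN}$, $\max\lambda_k<1$ | new inner and outer bounds; not a polygon | 2, 3, 4 |

## 4 Achievability Proofs

Achievability in Theorem 1 is [1, Theorem 7], so this section concerns $\mathsf{DN}$. We design a short transmission for each receiver separately and then combine the two.

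### 4.1 Combining Two Modules

A *module for receiver $k$* occupies a fixed number $L$ of slots. For each $m$ it consists of:

- data $U$, drawn from an alphabet of size $2^{O(m)}$;
- independent randomness $\Theta$, known to all terminals;
- inputs $x_t\in\mathcal I_m^2$, determined by $(U,\Theta,\mathbf H^{t-1})$;
- a finite-valued *summary* $V$, determined by $(U,\Theta,\mathbf H^L)$, to be multicast later.

Let $Z_1$ and $Z_2$ collect the $A_t$ and the $B_t$ from the slots in which receivers 1 and 2, respectively, are not jammed. Let $\Omega=(\Omega(1),\dots,\Omega(L),\Theta)$ and $\bar k=3-k$. Define the *delivery* and the *leakage* by
$$r=\frac{H(V,Z_k\mid\Omega)}{2m},\qquad \ell=\frac{H(V,Z_{\bar k}\mid\Omega)}{2m}.$$
The module has *costs* $(\tau,c)$ if $\limsup_m L/r\le\tau$ and $\limsup_m\ell/r\le c$.

**Lemma 1.** If receiver $k$ has a module with finite costs $(\tau_k,c_k)$ for $k=1,2$, then $\mathcal D_{\mathsf{DN}}$ contains every $(d_1,d_2)\ge0$ with
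$$\tau_1d_1+\tau_2d_2\le1,\qquad d_1+c_2d_2\le\lambda_1,\qquad d_2+c_1d_1\le\lambda_2.\tag{3}$$

The proof combines block-Markov multicasting of overheard signals [10], [11] with Tuncel's decoder [12].

*Proof.* We may assume that the inequalities are strict. Take the largest $m$ with $10\cdot4^m\le P$, and fix a large $M$. A *frame* of $M$ slots holds $n_k=\lfloor Md_k/r_k\rfloor$ independent copies of module $k$, all in disjoint slots, with $x_t=0$ elsewhere. For large $m$ these fit, by the first inequality. Let $U_k$, $V$ and $\Omega$ now refer to the whole frame, and put $U=(U_1,U_2)$.

On antenna 1, add an independent signal $\mathbf C$ uniform on $\mathcal I_m^M$. The peak power is at most $P$. Let $Y_k$ denote the unjammed outputs of the frame, and $\tilde Y_k$ the same outputs with the contribution of $\mathbf C$ subtracted. By (F2),
$$I(U_k;V,\tilde Y_k\mid\Omega)\ge2m\,n_kr_k-O(1),\tag{4}$$
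$$I(U;\tilde Y_k\mid\Omega)+H(V\mid\tilde Y_k,\Omega)=I(U;V,\tilde Y_k\mid\Omega)\le2m(n_kr_k+n_{\bar k}\ell_{\bar k})+O(1),$$
$$I(\mathbf C;Y_k\mid\Omega)\ge I(\mathbf C;Y_k\mid U,\Omega)-I(U;Y_k\mid\mathbf C,\Omega)\ge2mM\lambda_k-I(U;\tilde Y_k\mid\Omega)-O(1).$$
For large $m$, the last two lines and (3) give
$$H(V\mid\tilde Y_k,\Omega)<I(\mathbf C;Y_k\mid\Omega),\qquad k=1,2.\tag{5}$$

Now code over many blocks of $n$ frames, with independent i.i.d. codebooks in each block. Each new message for receiver $k$ selects a codeword $U_k^n$. The sequence $V^n$ of the preceding block, which the transmitter knows through delayed CSIT, selects the codeword $\mathbf C^n$. The first block uses a fixed $\mathbf C^n$, and the messages of the last block are dummies.

Suppose that receiver $k$ knows $\mathbf C^n$ in some block. It forms $\tilde Y_k^n$ and lists the at most $2^{n(H(V|\tilde Y_k,\Omega)+\epsilon)}$ conditionally typical sequences $V^n$. This list is independent of the next block's codebook. By (5), joint typicality with the next block's outputs identifies $V^n$ with high probability, and hence also the next $\mathbf C^n$. The receiver then decodes its message from $(V^n,\tilde Y_k^n)$ at any rate below (4).

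Fix a good realization of the codebooks and of $\Theta$. This gives at least $d_k-O(1/M)$ DoF, and we let $M\to\infty$. ∎

### 4.2 The Chain Module (Theorem 2)

We describe the module for receiver 2. Each slot places the previous slot's interference in the most significant digits of the input. Any unjammed observation of receiver 1 then predicts the leading digits of its later observations, whichever slots are jammed in between.

Write an element of $\mathcal I_m$ as $m$ base-2 digits from $\{0,1,i,1+i\}$. List the $2m$ digits of $x_t$ in decreasing significance, alternating between the antennas as in Cantor's digit interleaving. The first $2j$ entries of this list specify a cube of side $2^{m-j}$.

- **Slot 1:** all $2m$ digits are fresh and uniform.
- **Slots $t=2,\dots,L$:** the first $m$ entries are the digits of $A_{t-1}\bmod2^m$, in order. The last $m$ entries are fresh and uniform.

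The data $U$ are the fresh digits, and $V=A_L\bmod2^m$. For $L=1$ this is the first phase of the scheme of [2].

*Delivery.* By (F3) and (F4), the pair $(A_t\bmod2^m,B_t)$ determines $x_t$ up to $O(\log m)$ bits. In turn, $x_t$ contains $A_{t-1}\bmod 2^m$. Working backwards, $(V,B_1,\dots,B_L)$ determines $U$ up to $O(\log m)$ bits.

Now $H(U)=2m(L+1)$, and each of these $L+1$ variables has entropy at most $2m+O(1)$. So any $j$ of them have joint entropy $2mj+O(\log m)$ given $\Omega$. Therefore
$$r=1+L\lambda_2+o(1).\tag{6}$$

*Leakage.* By (F3), the first $a$ entries of $x_t$ determine the first $\lfloor a/2\rfloor$ digits of $A_t\bmod2^m$ up to $O(1)$ bits. These digits are the first $\lfloor a/2\rfloor$ entries of $x_{t+1}$. Starting from $A_t$ and iterating $j$ times gives
$$H(A_{t+j}\mid A_t,\Omega)\le2m(1-2^{-j})+O(j).$$

Apply the chain rule along the unjammed slots of receiver 1, together with slot $L$. In units of $2m$ bits, the first such slot costs at most 1. If $t<L$ is unjammed and the next such slot is $t+j$, that slot costs at most $1-2^{-j}$. The gap $j$ is stochastically dominated by a geometric variable of parameter $\lambda_1$, and
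$$\sum_{j\ge1}\lambda_1(1-\lambda_1)^{j-1}(1-2^{-j})=\frac1{1+\lambda_1}.$$
Hence
$$\ell\le1+(L-1)\frac{\lambda_1}{1+\lambda_1}+o(1).\tag{7}$$
For $L=2$ the gap is always 1, so $\ell\le1+\lambda_1/2+o(1)$.

*DoF analysis.* Assume $\lambda_1\le\lambda_2$ and put $\mu=\lambda_2(1+\lambda_1)$. Give receiver 1 its own chain, with the roles exchanged and $L=1$. Then $\tau_1=c_1=1/(1+\lambda_1)$.

Give receiver 2 a chain with $L\to\infty$. By (6) and (7), its costs tend to $\tau_2=1/\lambda_2$ and $c_2=\lambda_1/\mu$. The last two inequalities of (3) now define $\mathcal R(\mu)$. The first follows from the third, because $\mu\le1+\lambda_1$.

For $\lambda_1=\lambda_2=\lambda$, give both receivers chains with $L=2$. The costs are $\tau=\frac2{1+2\lambda}$ and $c=\frac{2+\lambda}{2+4\lambda}$. The point $d_1=d_2=\frac\lambda{1+c}=\frac{2\lambda(1+2\lambda)}{4+5\lambda}$ satisfies (3), since $2\tau d_1=\frac{8\lambda}{4+5\lambda}\le1$. ∎

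### 4.3 The Tree Module (Theorem 4)

This module for receiver 2 uses many slots, but its ratio $\ell/r$ is nearly optimal for all $\lambda_1,\lambda_2$.

Take a $b$-ary tree of depth $D$. Each node $u$ other than the root is a slot, and parents precede their children. Put $\beta=1/(1+\lambda_2)$ and $m_j=\lfloor m(\beta/b)^j\rfloor$. A node at depth $j$ carries a *label* in $\mathcal I_{m_j}$.

- The root's label is the uniform data $U$.
- A node $u$ at depth $j\ge1$ sends $x_u=\theta_u(\text{label of its parent})$. The maps $\theta_u:\mathcal I_{m_{j-1}}\to\mathcal I_{m_j}^2$ are independent and uniformly random, and together they form $\Theta$.
- The label of $u$ is $A_u\bmod2^{m_j}$.
- The summary $V$ consists of the labels of the leaves.

*Leakage.* Given $\Omega$, the value $A_u$ determines every signal below $u$. So $(V,Z_1)$ is determined by $V$ together with the $A_u$ at those nodes unjammed for receiver 1 that have no such ancestor slot. Therefore
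$$\ell\le\beta^D+\sum_{j\ge1}\lambda_1(1-\lambda_1)^{j-1}\beta^j+o(1)=\beta^D+\frac{\lambda_1}{\lambda_1+\lambda_2}+o(1).$$

*Delivery.* Take a node at depth $j-1$, and suppose that $\nu$ of its children are unjammed for receiver 2. A wrong label for this node gives independent uniform inputs at its children. By (F4), it reproduces all $b$ values $A_u$ and the $\nu$ observed values $B_u$ with probability $O(m^b)4^{-m_j(b+\nu)}$.

There are $O(4^{m_jb(1+\lambda_2)})$ labels, so the expected number of consistent labels is at most $1+O(m^b)4^{m_j(b\lambda_2-\nu)}$. By Jensen's inequality and (F3), the entropy of the node's label given its children's labels, $Z_2$ and $\Omega$ is at most
$$2m_jE(b\lambda_2-\nu)^++O(\log m)\le2m_j\sqrt b+O(\log m).$$
Summing over the nodes from the leaves upwards gives $H(U\mid V,Z_2,\Omega)\le2mD/\sqrt b+O(\log m)$. Thus $r\ge1-D/\sqrt b-o(1)$.

*DoF analysis.* Choose $D$ and then $b$ large. This gives any $c_2>\lambda_1/(\lambda_1+\lambda_2)$ with some finite $\tau_2$. Give receiver 1 the chain with $L=1$.

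At $(\lambda_1,0)$ the first and third inequalities of (3) are strict, since $\lambda_1\le\lambda_2$. So $(\lambda_1-c_2y,\,y)$ is achievable for all small $y$. On the other hand, Theorem 3 gives
$$\psi(y)\le\lambda_1-\frac{\lambda_1}{\lambda_1+\lambda_2}(y+\kappa y^2),\qquad\kappa>0.$$
This proves the expansion. If $\mathcal D_{\mathsf{DN}}$ were a polygon, $\psi$ would agree with its tangent at $0$ on an interval, which the last inequality forbids. ∎

## 5 Extensions to the Multi-receiver Channel

Call a jamming law *symmetric* if it is invariant under permutations of the receivers.

**Theorem 5.** Consider $K$ users.

(a) In $\mathsf{ND}$, for every permutation $\pi$,
$$\sum_{k=1}^K\frac{d_{\pi(k)}}{\Pr\big(S_{\pi(j)}=0\text{ for some }j\le k\big)}\le1.\tag{8}$$
These inequalities give the exact region if $K\le3$ or if the jamming law is symmetric.

(b) In $\mathsf{DD}$, under a symmetric law with marginal $\lambda$, we have $\sum_kd_{\pi(k)}/k\le\lambda$ for every $\pi$. Hence the sum DoF $\lambda K/(1+\frac12+\dots+\frac1K)$ achieved in [1, Theorem 11] is optimal.

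*Achievability in (a).* Consider the broadcast packet erasure channel with erasure pattern $S(t)$ and with feedback. In the stated cases, its capacity region over large fields is (8), by [3] and [4, Propositions 3 and 5].

Fix such a code over $\mathbb F_q$, with large length $n$, rates $R_k$ and error probability $\epsilon$. Run $a=\lfloor2m/\log q\rfloor$ independent copies in parallel, with $m$ as in Lemma 1. In each slot, map their symbols injectively into $\mathcal I_m$ and send the result on antenna 1. Delayed JSIT supplies the required feedback.

By (F2) and Fano's inequality, receiver $k$ obtains mutual information at least $a\big((1-\epsilon)nR_k\log q-1\big)-O(n)$ about its data. An outer code for each user achieves this rate. Let $m\to\infty$, and then let $n\to\infty$ and $\epsilon\to0$. ∎

## 6 Conclusions

The two-user DoF region is now known in eight configurations, and in the ninth whenever one receiver is never jammed. Under delayed CSIT, delayed JSIT enlarges the region exactly when the jammer reaches both receivers. Two questions remain open.

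1. What is the boundary of $\mathcal D_{\mathsf{DN}}$ when both $\lambda_k<1$? By Theorem 4, it has infinitely many extreme points.
2. What is the $\mathsf{DD}$ region for $K\ge3$ under asymmetric jamming?

## 7 Appendix

We first discard the jammed outputs. Let $\check Y_k(t)=(1-S_k(t))Y_k(t)$ and $P_t=E|\mathbf X(t)|^2$. In $\mathsf{ND}$, $\mathsf{DN}$ and $\mathsf{DD}$, the input is independent of the current states. Even if the receiver knows $\mathbf G$, the Gaussian entropy bound shows that its jammed outputs add at most
$$\sum_tE\log\Big(1+\frac{|\mathbf H_k|^2P_t}{|\mathbf G_k|^2P}\Big)=O(n)$$
bits, by (1) and the power constraint. Fano's inequality therefore gives, for long enough codes,
$$nR_k\le I(W_k;\check Y_k^n\mid\Omega^n)+O(n).\tag{9}$$
Throughout the Appendix, implied constants do not depend on $P$, $n$ or the code.

### 7.1 Converse Proof for Theorems 1 and 5

This adapts the degraded-channel argument of [2]–[4]. Take $\pi$ to be the identity. In $\mathsf{ND}$ let $\mu_k$ be the $k$th denominator in (8), and in $\mathsf{DD}$ let $\mu_k=k\lambda$. For any $U$ determined by the messages and the past, put
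$$\Psi_{k,t}(U)=I\big(\mathbf X(t);\check Y_{1:k}(t)\mid U,\Omega(t)\big).$$
Since the channel is memoryless, enlarging $U$ cannot increase $\Psi_{k,t}(U)$. We claim that $\Psi_{k,t}(U)/\mu_k$ is non-increasing in $k$.

- In $\mathsf{ND}$ the input does not depend on the fading or the noise. Setting $\mathbf H_k=\mathbf H_1$ and $N_k=N_1$ for all $k$ thus leaves (9) unchanged. All unjammed receivers then see the same output, and the ratio is constant in $k$.
- In $\mathsf{DD}$ the receivers are exchangeable, and their outputs are independent given $(\mathbf X(t),\Omega(t))$. So the increments $I(\mathbf X(t);\check Y_{k+1}(t)\mid\check Y_{1:k}(t),U,\Omega(t))$ are non-increasing in $k\ge0$, which gives the claim.

Let $U_{k,t}=(W_{1:k},\check Y_{1:k}^{t-1},\Omega^{t-1})$. By (9) and the chain rule,
$$nR_k-O(n)\le I(W_k;\check Y_{1:k}^n\mid W_{1:k-1},\Omega^n)\le\sum_t\big[\Psi_{k,t}(U_{k-1,t})-\Psi_{k,t}(U_{k,t})\big].$$
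Divide by $\mu_k$ and sum over $k$. By the claim, the right side telescopes to at most $\sum_t\Psi_{1,t}(U_{0,t})/\mu_1\le n\log P+O(n)$. Hence $\sum_kd_k/\mu_k\le1$.

Theorem 1 is the $\mathsf{ND}$ case with $K=2$. Averaging over $\pi$ gives the sum bound in Theorem 5(b). ∎

### 7.2 Converse Proof for Theorem 3

We show that a code close to the $\mathsf{DD}$ bound must let receiver 1 predict the leading digits of each input. The number of predictable digits must be almost independent of the jamming pattern. Two independent patterns then reveal almost the same information, and this contradicts the $\mathsf{DD}$ bound applied to their union.

The following lemma adapts Kaufman's proof of Marstrand's projection theorem [13] and the collision estimate of [9].

**Lemma 2.** Let $x\in\mathcal I_m^2$, and let $(x,\Gamma)$ be independent of $\mathbf H_1$. There is a cube $Q\ni x$ of side $2^\sigma$, determined by $(x,\Gamma)$, such that
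$$H([\mathbf H_1x]\mid\Gamma,\mathbf H_1)\ge H(Q\mid\Gamma)+2E\sigma-O(\log m).$$

*Proof.* Let $\nu$ be the law of $x$ given $\Gamma$, and let $x'$ be a conditionally independent copy of $x$. Let $Q_j$ be the cube of side $2^j$ containing $x$. A superscript $+$ denotes the union of a cube with its at most 80 neighbours of the same side.

If $j\ge1$ is the least index with $x'\in Q_j^+$, then $|x-x'|\ge2^{j-1}$. So (F4) gives
$$\Pr([\mathbf H_1x']=[\mathbf H_1x]\mid x,\Gamma)\le O(1)\sum_{j=0}^m4^{-j}\nu(Q_j^+)\le O(m)\,4^{-\sigma}\nu(Q^+),$$
where $\sigma$ is the least index of a largest term and $Q=Q_\sigma$. By Jensen's inequality over $\mathbf H_1$, the entropy in the lemma is at least $2E\sigma-E\log\nu(Q^+)-O(\log m)$.

The weights $\nu(Q'^+)$, summed over all cubes $Q'$ of all sides, total at most $81(m+1)$. Gibbs' inequality therefore gives $-E\log\nu(Q^+)\ge H(Q\mid\Gamma)-O(\log m)$. ∎

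**Setup.** Write $p=\lambda_1$, $q=\lambda_2$ and $m=\lceil\frac12\log P\rceil$. Put
$$\xi_t=[\mathbf X(t)/2^m],\qquad x_t=[\mathbf X(t)]-2^m\xi_t\in\mathcal I_m^2.$$
By (F1), $H(\xi^n)=O(n)$. After subtracting $2^m\mathbf H_k(t)\xi_t$, an unjammed output differs from $A_t$ or $B_t$ by a term of bounded second moment. As in (F2), we may use $A_t$ and $B_t$ in (9) at a cost of $O(n)$.

All $x_t,A_t,B_t$ are functions of $\omega=(W_1,W_2,\mathbf H^n)$. A *$p$-set* is a random subset of $\{1,\dots,n\}$ that is independent of $\omega$ and contains each slot independently with probability $p$. For a random set $\mathcal F$, write $A_{\mathcal F}=(\mathcal F,(A_t)_{t\in\mathcal F})$, and similarly for $B$. Define
$$\mathsf h(\cdot)=\frac{H(\cdot\mid W_1,\mathbf H^n)}{2mn}.$$

Take a sequence of codes achieving $(d_1,d_2)$ as $P\to\infty$. Pass to a subsequence along which the finitely many bounded quantities below converge. Relations between normalized quantities refer to these limits. In particular, sets of slots and sequences of cube sides have entropy $O(n\log m)$ and contribute nothing to $\mathsf h$.

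Let $\mathcal F$ be a $p$-set and $\mathcal T$ a $q$-set, and put $\ell=\mathsf h(A_{\mathcal F})$ and $r=\mathsf h(B_{\mathcal T})$. These values do not depend on how $\mathcal F$ and $\mathcal T$ are coupled. By (9), (F3) and the independence of the messages,
$$d_1\le p-\ell,\qquad d_2\le r\le1.\tag{10}$$
Also by (F3), for any random cubes $Q'_t\ni x_t$ of sides $2^{m\varphi'_t}$, coupled to $\mathcal T$ in any way,
$$r\le\mathsf h(Q'^n)+\frac1nE\sum_{t\in\mathcal T}\varphi'_t.\tag{11}$$

**Step 1: the deficit.** Let $\Gamma_t=(W_1,\mathbf H^{t-1},A_{\mathcal F\cap[1,t-1]})$, and put
$$g=\frac1{2mn}\sum_tH(A_t\mid\Gamma_t,\mathbf H(t)),\qquad\iota=\frac1{2mn}\sum_tI(A_t;B_t\mid\Gamma_t,\mathbf H(t)).$$
The chain rule gives $\ell=pg$. Since $(x_t,\Gamma_t)$ is independent of $\mathbf H(t)$, replacing $A_t$ by $B_t$ does not change $g$.

Take $\mathcal T$ independent of $(\omega,\mathcal F)$. Expand $\mathsf h(A_{\mathcal F},B_{\mathcal T})$ slot by slot, and drop the earlier values of $B$ from the conditioning. This gives
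$$r\le\mathsf h(A_{\mathcal F},B_{\mathcal T})\le(p+q)g-pq\,\iota.$$
Therefore
$$\delta:=(p+q)g-r\ge pq\,\iota\ge0,\qquad \ell=\frac p{p+q}(r+\delta).\tag{12}$$
By (10), it suffices to prove $\delta\ge\kappa r^2$. If $p=1$ or $q=1$, then $\kappa=0$ and we are done. Assume from now on that $p,q<1$.

**Step 2: leading digits are predictable.** Apply Lemma 2 to $(x_t,\Gamma_t)$, and let $Q_t$ be the resulting cube, of side $2^{m\varphi_t}$. Then $\varphi_t\in[0,1]$ is a function of $(\omega,\mathcal F)$. Put
$$v=\frac1{2mn}\sum_tH(Q_t\mid\Gamma_t),\qquad\varphi=\frac1n\sum_tE\varphi_t.$$
Lemma 2 gives $g\ge v+\varphi$. Counting the points of $Q_t$ gives
$$H(A_t,B_t\mid\Gamma_t,\mathbf H(t))\le H(x_t\mid\Gamma_t)\le H(Q_t\mid\Gamma_t)+4mE\varphi_t.$$
Hence $\iota\ge2g-v-2\varphi\ge v$. With $\Delta=3\delta/(pq)$, we obtain
$$\delta+2v\le\Delta,\qquad\varphi\le g,\qquad\mathsf h(Q^n,A_{\mathcal F})\le\ell+v.\tag{13}$$

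**Step 3: the cube sides hardly depend on $\mathcal F$.** Build a new set $\mathcal T$ slot by slot. Write $\mathcal T_{<t}$ for its part before slot $t$, and put $\hat\varphi_t=E[\varphi_t\mid\omega,\mathcal T_{<t}]$. Let
$$\Pr(t\in\mathcal T\mid\omega,\mathcal F,\mathcal T_{<t})=q-q(1-q)(\varphi_t-\hat\varphi_t).$$
This number lies in $[0,1]$, and its mean given $(\omega,\mathcal T_{<t})$ is $q$. So $\mathcal T$ is a $q$-set.

Put $s^2=\frac1n\sum_tE(\varphi_t-\hat\varphi_t)^2$. Then $\frac1nE\sum_{t\in\mathcal T}\varphi_t=q\varphi-q(1-q)s^2$. By (11) and (13), $r\le\ell+v+qg-q(1-q)s^2$. Since $\ell+qg-r=\delta$,
$$q(1-q)s^2\le\delta+v\le\Delta.\tag{14}$$

The divergence of Bernoulli$(a)$ from Bernoulli$(q)$ is at most $(a-q)^2/(q(1-q))$ nats. By the chain rule, in nats,
$$\tfrac1nI(\mathcal F;\mathcal T\mid\omega)\le q(1-q)s^2\le\Delta.\tag{15}$$

**Step 4: a second jamming pattern adds little.** Let $\tilde{\mathcal F}$ be a conditionally independent copy of $\mathcal F$ given $(\omega,\mathcal T)$. Define $\tilde Q_t$ and $\tilde\varphi_t$ from $(\omega,\tilde{\mathcal F})$ as in Step 2. The cubes $Q_t$ and $\tilde Q_t$ both contain $x_t$, so they are nested. Let $Q_t^\circ$ be the larger one.

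We have $\max(\varphi_t,\tilde\varphi_t)\le\hat\varphi_t+(\varphi_t-\hat\varphi_t)^++(\tilde\varphi_t-\hat\varphi_t)^+$. Each of the last two terms has mean $\frac12E|\varphi_t-\hat\varphi_t|$. By the Cauchy–Schwarz inequality,
$$\frac1n\sum_tE\max(\varphi_t,\tilde\varphi_t)\le\varphi+s\le g+s.$$
Apply (11) to the cubes $Q_t^\circ$ and a fresh independent $q$-set:
$$\mathsf h(Q^{\circ n})\ge r-q(g+s)=\ell-\delta-qs.$$

Given its side, $Q_t^\circ$ is determined by either of $Q_t$ and $\tilde Q_t$. By (13), both $\mathsf h(Q^{\circ n},A_{\mathcal F})$ and $\mathsf h(Q^{\circ n},A_{\tilde{\mathcal F}})$ are therefore at most $\ell+v$. Submodularity of entropy gives
$$\mathsf h(A_{\mathcal F},A_{\tilde{\mathcal F}})\le2(\ell+v)-\mathsf h(Q^{\circ n})\le\ell+\Delta+qs.\tag{16}$$

**Step 5: making the two patterns independent.** We use Marton's transportation inequality [14]. If a law on $\{0,1\}^n$ has divergence $a$ nats from a product law, the two can be coupled with expected Hamming distance at most $\sqrt{na}$.

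The average divergence of the law of $\tilde{\mathcal F}$ given $(\omega,\mathcal F)$ from the law of a $p$-set equals $I(\tilde{\mathcal F};\mathcal F\mid\omega)$. By data processing, this is at most $I(\mathcal T;\mathcal F\mid\omega)$. So (15) and Jensen's inequality give a $p$-set $\mathcal F^*$, independent of $(\omega,\mathcal F)$, with
$$\tfrac1nE|\mathcal F^*\setminus\tilde{\mathcal F}|\le\sqrt\Delta.$$
By (F3), adding the values $A_t$ in these extra slots increases $\mathsf h$ by at most $\sqrt\Delta$.

The union $\mathcal F\cup\mathcal F^*$ is a $p'$-set with $p'=p(2-p)$. Apply (12) to it, and then use (16):
$$\frac{p'}{p'+q}\,r\le\mathsf h(A_{\mathcal F\cup\mathcal F^*})\le\ell+\Delta+qs+\sqrt\Delta.$$
By (12), $\ell\le\frac p{p+q}r+\Delta$. By (14), $qs\le\sqrt{\Delta/(1-q)}$. Moreover,
$$\frac{p'}{p'+q}-\frac p{p+q}=\frac{pq(1-p)}{(p'+q)(p+q)}\ge\frac{pq(1-p)}4.$$
For $\Delta\le1$ these combine to give
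$$\frac{pq(1-p)}4\,r\le4\sqrt{\frac\Delta{1-q}}.$$
For $\Delta>1$ this inequality is trivial. Squaring and substituting $\Delta=3\delta/(pq)$ gives
$$\delta\ge\frac{p^3q^3(1-p)^2(1-q)}{768}\,r^2=\kappa r^2.$$
Exchanging the receivers gives the second inequality of the theorem. ∎
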